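\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf Onset of the instability of a rotating black hole\\ in $f(R)$ gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\underline{Abstract}\end{center}

We locate the onset of the superradiant instability of a Kerr--de Sitter black hole of mass $M$ in $f(R)$ gravity, whose de Sitter vacuum has Hubble rate $H$. For fixed spin $0<a/M<1$ and $HM\to0$, the critical scalaron mass obeys $m_f^3\simeq(16/\pi)HM^{-2}\ln(1/HM)$. Up to a relative error in $m_f$ that tends to zero, we prove that the linearized Ricci scalar is mode stable for every smaller mass and has a growing mode for every larger mass.

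\section{Introduction}

$f(R)$ gravity is one of the simplest modifications of Einstein gravity that can drive the late acceleration of the universe~\cite{SF,FT}. It adds to the graviton a scalar of mass $m_f$, the scalaron, which is carried by the Ricci scalar. The black holes of Einstein gravity remain solutions, but the scalaron can make them unstable.

The Kerr black hole is mode stable against a massless scalar~\cite{Whit,SR15}, while a massive scalar suffers a superradiant instability~\cite{ZE,Det}. Shlapentokh-Rothman~\cite{SR14} constructed growing modes rigorously for an open family of masses. The instability was carried over to $f(R)$ gravity in~\cite{HO,My11,My13}. Using an argument of Hod~\cite{Hod12}, Myung~\cite{My13} gave its regime as $m_f<\sqrt2\,m\Omega$, where $m$ is the azimuthal number and $\Omega$ the angular velocity of the horizon. He concluded that viable $f(R)$ gravity cannot accommodate a rotating black hole. The upper bound on the mass has since been sharpened analytically~\cite{Hod16} and computed numerically~\cite{RRB}. None of these conditions limits $m_f$ from below.

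In a model with a de Sitter vacuum, however, the relevant solution is the Kerr--de Sitter black hole, and a scalaron cloud can leak through the cosmological horizon. A weakening of superradiant instabilities by the cosmological constant was seen numerically in a scalar-tensor theory with matter~\cite{ZZW}. Hintz~\cite{H21} proved mode stability when $HM\to0$ with $m_f/H$ fixed. His recent preprint~\cite{H26} proves mode stability for the Klein--Gordon equation on subextremal Kerr--de Sitter spacetimes by means of monotone currents. We do not use that preprint and have not compared its range of masses with ours in detail. We know of no work that locates the transition from stability to instability.

In this work we show that the transition occurs at
\begin{equation}\label{main}
m_f^3=\Big(\frac{16}{\pi}+o(1)\Big)\frac{H}{M^2}\ln\frac1{HM},\qquad HM\to0 .
\end{equation}
This extends the stable range of~\cite{H21} by a factor of order $(HM)^{-2/3}\ln^{1/3}(1/HM)$ in the mass. The extension is optimal, including its constant, because we also prove instability for all larger masses.

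\section{$f(R)$-rotating black holes in de Sitter space}

We use $G=c=\hbar=1$. The action $(16\pi)^{-1}\int d^4x\sqrt{-g}\,f(R)$ gives
\begin{equation}\label{eom}
f'R_{\mu\nu}-\tfrac12 fg_{\mu\nu}+(g_{\mu\nu}\nabla^2-\nabla_\mu\nabla_\nu)f'=0 .
\end{equation}
Suppose that $\bar Rf'(\bar R)=2f(\bar R)$ has a root $\bar R=4\Lambda_f=12H^2>0$ at which $f'>0$ and $f''\neq0$. Then every metric with $\bar R_{\mu\nu}=\Lambda_f\bar g_{\mu\nu}$ solves (\ref{eom}). We take the Kerr--de Sitter metric~\cite{Carter}
\begin{align}
ds^2={}&-\frac{\Delta}{\Sigma}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\phi\Big)^2+\frac{\Sigma}{\Delta}dr^2+\frac{\Sigma}{\Delta_\theta}d\theta^2\nonumber\\
&+\frac{\Delta_\theta\sin^2\theta}{\Sigma}\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\phi\Big)^2,
\end{align}
where
\begin{gather*}
\Delta=(r^2+a^2)(1-H^2r^2)-2Mr,\qquad \Sigma=r^2+a^2\cos^2\theta,\\
\Delta_\theta=1+a^2H^2\cos^2\theta,\qquad \Xi=1+a^2H^2 .
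\end{gather*}
For fixed $0<a/M<1$ and $HM\to0$, the event horizon $r_+$ tends to $M+\sqrt{M^2-a^2}$, and the cosmological horizon obeys $r_c<1/H$ and $Hr_c\to1$.

Let $g=\bar g+h$ and $\chi=(f''/f')\delta R$, with $f'$ and $f''$ evaluated at $\bar R$. The trace of the linearized equation is
\begin{equation}\label{KG}
(\bar\nabla^2-m_f^2)\,\delta R=0,\qquad m_f^2=\frac{f'}{3f''}-\frac{\bar R}{3},
\end{equation}
and we assume $m_f^2>0$. For example, $f=R-2\Lambda+\alpha R^2$ has $\Lambda_f=\Lambda$ and $m_f^2=1/(6\alpha)$. Using (\ref{KG}), the full linearized equation becomes
\begin{equation}\label{lin}
\delta R_{\mu\nu}(h)-\Lambda_fh_{\mu\nu}=\bar\nabla_\mu\bar\nabla_\nu\chi+\tfrac12\bar g_{\mu\nu}\bar\nabla^2\chi+\Lambda_f\bar g_{\mu\nu}\chi .
\end{equation}
The conformal perturbation $h=-\chi\bar g$ solves (\ref{lin}), and by (\ref{KG}) its linearized Ricci scalar is $f'\chi/f''$. Hence every solution of (\ref{KG}) comes from a metric perturbation. Since $\bar R$ is constant, $\delta R$ is gauge invariant, so this perturbation is not pure gauge. The remainder $h+\chi\bar g$ of a general perturbation obeys the linearized Einstein equation. Any linear instability that is absent from Einstein gravity is therefore an instability of (\ref{KG}).

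\section{Superradiant threshold of Ricci scalar}

A \emph{mode} is a nonzero solution $\delta R=e^{-i\omega t+im\phi}\Psi(r,\theta)$ of (\ref{KG}) that is smooth across both future horizons. It is \emph{growing} if $\Im\omega>0$.

Two rates suggest where growth begins. The hydrogenic level with $l=m=j$ has binding energy $E_b=M^2m_f^3/[2(j+1)^2]$. Superradiance feeds it at a rate of order $E_b(Mm_f)^{4j+2}$~\cite{Det}. The expansion ionizes it at a rate governed by $e^{-\pi E_b/H}$, as Volovik found for an ordinary atom~\cite{Vol}. The two rates balance at $m_f\simeq\mu_j$, where
\begin{equation}\label{muj}
\mu_j^3=\frac{4(j+1)^2(2j+1)}{3\pi}\,\frac{H}{M^2}\ln\frac{1}{HM}.
\end{equation}
This comparison is only a guide and is not used in the proof. In particular, it says nothing about unbound frequencies or large angular momenta. Our main result is the following.

\begin{theorem}
Fix $a/M\in(0,1)$, an integer $j\ge1$ and $\epsilon\in(0,1)$. There is $\delta_0>0$ such that the following hold whenever $0<HM<\delta_0$.
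\begin{itemize}
\item[(a)] If $0<m_f\le(1-\epsilon)\mu_j$, there is no mode with $\Im\omega\ge0$ for $|m|\ge j$ or for $m=0$.
\item[(b)] If $(1+\epsilon)\mu_j\le m_f\le\delta_0/M$, there is a growing mode with $m=j$.
\item[(c)] If $m_f\ge(1+\epsilon)\mu_1$, there is a growing mode for some $m$.
\end{itemize}
\end{theorem}

Parts (a) with $j=1$ and (c) give (\ref{main}). Besides standard analysis, the proof uses three earlier results, all in part (a).
\begin{itemize}
\item[(R1)] On subextremal Kerr, the massless wave equation has no separated mode with real $\omega\ne0$ that is ingoing at the horizon and outgoing at infinity~\cite[Theorem 1.6]{SR15}.
\item[(R2)] For fixed $a/M$, small $HM$ and $m_f^2=2H^2$, there is no mode with $\Im\omega\ge0$~\cite[Theorem 1.5]{H21}.
\item[(R3)] Near $\Im\omega\ge0$, the modes are the kernel elements of an analytic family of Fredholm operators of index zero, which is invertible for large $\Im\omega$~\cite[Theorem 2.1]{PV}.
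\end{itemize}

From now on $M=1$, $\mu=m_f$, $b=\Xi m$ and $N=\ln(1/H)$. By complex conjugation we may take $m\ge0$. We argue along sequences with $H\to0$, passing to subsequences freely. Positive constants $c,C$ depend only on $a,j,\epsilon$.

For $\Psi=S(\theta)u(r)$, Eq.~(\ref{KG}) separates into
\begin{gather}
-\frac{(\Delta_\theta\sin\theta\,S')'}{\sin\theta}+\Big[\frac{(b-a\omega\sin^2\theta)^2}{\Delta_\theta\sin^2\theta}+a^2\mu^2\cos^2\theta\Big]S=\lambda S,\label{ang}\\
\ddot u+Qu=0,\qquad Q=K^2-\Delta(\mu^2r^2+\lambda),\qquad K=(r^2+a^2)\omega-ab .\label{rad}
\end{gather}
A dot denotes $d/dx$, where $dx=dr/\Delta$. Note that $0<\Delta\le r^2$ between the horizons. Put $K_+=K(r_+)$ and $K_c=K(r_c)$. Regularity selects the Frobenius solutions
\[
u_+\sim e^{-iK_+x}\quad(r\to r_+),\qquad u_c\sim e^{iK_cx}\quad(r\to r_c).
\]
They are holomorphic in $(\omega,\lambda)$ near $\Im\omega\ge0$, and a mode occurs when they are proportional. We write $U_+=\dot u_+/u_+$ and $U_c=\dot u_c/u_c$.

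Expanding $Q$ gives
\begin{equation}\label{poly}
Q=r^2(P-L)+2\lambda r+Q_0,\qquad P=H^2\mu^2r^4-\kappa^2r^2+2\mu^2r,
\end{equation}
where $Q_0=a^2[(b-a\omega)^2-\lambda]$ and
\begin{align*}
\kappa^2&=(1-a^2H^2)\mu^2-\omega^2-H^2\lambda,\\
L&=(1-a^2H^2)\lambda+a^2\mu^2+2a\omega(b-a\omega).
\end{align*}
For real $\omega$, the number $\kappa^2$ may have either sign. Every solution obeys
\begin{equation}\label{id}
\frac{d}{dx}(\bar u\dot u)=|\dot u|^2-Q|u|^2 .
\end{equation}

\subsection{Estimates at real frequency}

For real $\omega$, Eq.~(\ref{ang}) is self-adjoint, so it suffices to consider separated modes with real $\lambda$. The flux $J=\Im(\bar u\dot u)$ is constant. It equals $-K_+|u_+(r_+)|^2$ for $u_+$ and $K_c|u_c(r_c)|^2$ for $u_c$. A real mode therefore needs $K_+K_c<0$ or $K_+=K_c=0$. The second alternative means $\omega=m=0$. Then $Q<0$, and integrating (\ref{id}) gives $u=0$. Thus real modes require
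\begin{equation}\label{sr}
m\ge1,\qquad\omega>0,\qquad K_+<0<K_c .
\end{equation}

In this subsection we assume (\ref{sr}) and $\mu\le m$. Then $J>0$ for both solutions, $K$ has one zero $r_s\in(r_+,r_c)$, and $\omega<b/2$. The Rayleigh quotient of (\ref{ang}) gives
\begin{equation}\label{lam}
\lambda\ge(b-a\omega)^2/\Xi\ge m^2/4,\qquad\lambda\ge m(m+1)-2ab\omega .
\end{equation}
It follows that $(1-H^2)\lambda\le L\le C\lambda$, that $\omega^2+|\kappa^2|+K_+^2\le CL$, and that $-\lambda\le Q_0\le H^2\lambda$. Hence
\begin{equation}\label{far}
P-L\le Q/r^2\le P-L/4,\qquad Q/r^2=P-L+O(L/r)\qquad(r\ge3).
\end{equation}

We use three more consequences of (\ref{rad}). First, $E=|\dot u|^2+Q|u|^2$ obeys $\dot E=\dot Q|u|^2$. Second, for any Lipschitz function $k>0$,
\begin{equation}\label{gron}
\mathcal N=|\dot u|^2+k^2|u|^2\quad\text{obeys}\quad|\dot{\mathcal N}|\le\frac{|k^2-Q|+2|\dot k|}{k}\,\mathcal N .
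\end{equation}
Third, for a positive increasing real solution $y$, the ratio $w=\dot y/(ry)$ obeys
\begin{equation}\label{ric}
rw'=-Q/\Delta-w-(r^2/\Delta)w^2 .
\end{equation}
Suppose that $\Delta/r^2$ is close to $1$ and that $-Q/\Delta$ is at least (at most) $j(j+1)$, up to a small error. Then (\ref{ric}) shows that, after a bounded range of $\ln r$, $ry'/y$ is at least (at most) $j$, up to a small error.

\begin{lemma}\label{L1}
Let $u$ have flux $J>0$ and $|\dot u(x_0)|^2\le AJ$. Let $y$ be the real solution with $y(x_0)=1$ and $\dot y(x_0)=0$. Then
\[
|u|^2\ge Jy^2/A,\qquad|\dot u|^2\ge J\dot y^2/A .
\]
If $Q\le0$ between $x_0$ and $x$, and $I$ is the integral of $|Q|\,dx$ over that interval, then $y(x)\ge1$ and $|\dot y(x)|\ge I$. If also $I\ge2A$, then $\dot u/u$ lies within an angle $\pi/6$ of the positive real axis when $x>x_0$, and of the negative real axis when $x<x_0$.
\end{lemma}

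\begin{proof}
The Wronskian is $y\dot u-\dot yu=\dot u(x_0)$. Multiply it by $\bar u$ and by $\dot{\bar u}$, and take imaginary parts. This gives $|y|J\le|u|\sqrt{AJ}$ and $|\dot y|J\le|\dot u|\sqrt{AJ}$. The bounds on $y$ follow from $\ddot y=|Q|y$. Finally,
\[
|\dot u/u-\dot y/y|=|\dot u(x_0)|/|yu|\le A/y^2\le\tfrac12|\dot y/y|
\]
when $I\ge2A$, and $\dot y$ has the sign of $x-x_0$.
\end{proof}

\begin{lemma}\label{L2}
$Q$ has a first zero $r_1\in(r_+,3)$, and $u_+$ obeys $E\le C\sqrt L\,J$ on $(r_+,r_1]$. If $\omega,\mu=o(m)$, there is a fixed radius $r_{\rm in}\ge4$ such that $Q<0$ on $(r_1,r_{\rm in}]$ and $0<\arg U_+(r_{\rm in})\le\pi/6$.
\end{lemma}

\begin{proof}
On $[r_+,\min(r_s,3)]$ we have $KK'\le0$ and $\Delta'>0$, so $Q$ strictly decreases from $K_+^2$. It is negative at the right end. This is clear at $r_s$, and if $3<r_s$ then $K(3)^2\le\Xi\lambda<\lambda\Delta(3)$. Hence $E\le E(r_+)=2|K_+|J$ up to $r_1$.

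If $\omega,\mu=o(m)$, then $r_s\to\infty$ and $P=o(L)$ on bounded intervals. By (\ref{far}), the integral of $|Q|\,dx$ over $[3,r_{\rm in}]$ is at least $L(r_{\rm in}-3)/5$. Apply Lemma~\ref{L1} at $r_1$ with $A=C\sqrt L$, taking $r_{\rm in}$ large.
\end{proof}

Write $P-L=T-B$, where
\[
T=P+\max(\kappa^2,0)r^2,\qquad B=L+\max(\kappa^2,0)r^2 .
\]
Both polynomials have nonnegative coefficients.

\begin{lemma}\label{L3}
Suppose that $T\ge2B$ for $r\ge r_2$, where $r_2\ge3$. With $k=\sqrt Q$, the solution $u_c$ obeys
\begin{equation}\label{out}
|\dot u_c-iku_c|^2\le CJr,\qquad E\le CJk\qquad(r_2\le r<r_c).
\end{equation}
If $Q$ vanishes at some $r_t<r_c$ and increases on $[r_t,\infty)$, then $|\dot u_c(r_t)|^2\le CJ\sqrt{Q(r_2)}$.
\end{lemma}

\begin{proof}
For $r\ge r_2$, Eq.~(\ref{poly}) gives $r^2T/2\le Q\le Cr^2T$ and $r|Q'|+r^2|Q''|\le CQ$. Since $T/r$ is nondecreasing and $T\ge c$, we have $\int_r^\infty dr/k\le Cr/k\le C$.

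We use the Liouville--Green transformation~\cite{Olver}. With $W=k^{1/2}u_c$ and $d\tau=k\,dx$,
\[
W_{\tau\tau}+(1+\vartheta)W=0,\qquad\vartheta=k^{-3/2}\frac{d^2}{dx^2}k^{-1/2}.
\]
From $\Delta\le r^2$ and $|\Delta'|\le Cr$ we get $|\vartheta|\,d\tau\le C\,dr/k$. The quantity $G=|W|^2+|W_\tau|^2$ obeys $|G_\tau|\le|\vartheta|G$ and tends to $2J$ at $r_c$. Therefore $G\le CJ$ and $|W_\tau-iW|^2=G-2J\le CJr/k$. Now $k^{1/2}W_\tau=\dot u_c+\dot ku_c/(2k)$ and $|\dot k/k|\le Cr\le Ck$, which proves (\ref{out}).

For the last claim, $E$ increases on $[r_t,r_c)$. If $r_2<r_c$, use (\ref{out}) at $r_2$. Otherwise use $E(r_c)=2J\sqrt{Q(r_c)}\le2J\sqrt{Q(r_2)}$.
\end{proof}

When $\kappa^2>0$, we define
\begin{equation}
\beta=\frac{\kappa^2}{H\mu},\qquad\nu=\frac{\mu^2}{\kappa},\qquad\hat r=\frac{\kappa}{H\mu}=\frac\beta\kappa<\frac1H .
\end{equation}

\begin{lemma}\label{L4}
Suppose that $\kappa^2>0$, $\hat r\to\infty$, $\nu=o(\beta)$ and $L=o(\beta^2)$. Then $Q<0$ and $5\pi/6\le\arg U_c<\pi$ on $[\hat r/4,3\hat r/4]$. At any radius $r=o(\hat r)$ such that $Q\le0$ on $[r,\hat r/2]$,
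\begin{equation}\label{leak}
|u_c(r)|^2\ge J\,\hat r^{-1}e^{(\pi/2-o(1))\beta}.
\end{equation}
\end{lemma}

\begin{proof}
The hypotheses imply $\beta\to\infty$. In the variable $\sigma=r/\hat r$, the polynomial $Q/(\beta\hat r)^2$ tends to $\sigma^6-\sigma^4$ coefficient by coefficient. So $Q$ has a zero $r_t=(1+o(1))\hat r$, increases beyond it, and is negative on $[\delta\hat r,r_t)$ for each fixed $\delta>0$. We have $r_t<r_c$ because $Q(r_c)>0$ and $r_c>\hat r/2$.

Lemma~\ref{L3} with $r_2=2\hat r$ allows us to apply Lemma~\ref{L1} at $r_t$ with $A=C\beta\hat r$. The integral of $|Q|\,dx$ over $[3\hat r/4,r_t]$ is at least $c\beta^2\hat r\gg A$. This gives the bound on $\arg U_c$.

Divide $\delta\le\sigma\le1-\delta$ into finitely many intervals. Going inward across one of them, $y$ grows by a factor of at least $\cosh(\min\sqrt{|Q|}\int dx)$. Since $dx\ge dr/r^2$, refining the division and letting $\delta\to0$ gives
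\[
\ln y(r)\ge\Big(\int_0^1\sqrt{1-\sigma^2}\,d\sigma-o(1)\Big)\beta=\Big(\frac\pi4-o(1)\Big)\beta .
\]
Now use $|u_c|^2\ge Jy^2/A$.
\end{proof}

\subsection{Stability below the threshold}

We first exclude real modes. Suppose that they exist along a sequence with $m\ge j$ and $0<\mu\le(1-\epsilon)\mu_j$. Put
\[
r_H=(H\mu)^{-1/2},\qquad\varrho=\frac r{r_H},\qquad Z^2=\frac{\mu^3}{H},\qquad\beta_j=\frac{4(2j+1)}{3\pi}N .
\]
Then $\mu\to0$ and $Z^2\le(1-\epsilon)(j+1)^2\beta_j$. If $\kappa^2>0$, then $\omega<\mu$, and (\ref{poly}) and (\ref{lam}) give
\[
P=\varrho^4-\beta\varrho^2+2Z\varrho,\qquad\nu^2=Z^2/\beta,\qquad L\ge j(j+1)-o(1).
\]
We may assume that one of the following three cases holds along the whole sequence.

\medskip\noindent\emph{Case 1: $\kappa^2\le0$ or $L\ge12Z^{4/3}$.}
We claim that $Q$ is negative on a single interval $(r_1,r_t)$ outside $r_+$ and increases beyond $r_t$. We also claim that there is a radius $\bar r$ such that, with $r_2=\max(3,2\bar r)$ and $\bar B=B(\bar r)$,
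\begin{equation}\label{one}
\begin{gathered}
Q\le-cr^2B\quad(3\le r\le\bar r/8),\\
T\ge2B\quad(r\ge r_2),\qquad Q(r_2)\le C\bar Br_2^2 .
\end{gathered}
\end{equation}

If $\kappa^2\le0$, then $Q'$ is convex and $Q'(r_+)<0$, so $Q$ has a single minimum outside $r_+$. Here $T=P$ and $B=L$, and we define $\bar r$ by $P(\bar r)=L$. Since $P/r$ increases and $P/r^4$ decreases, (\ref{one}) follows from (\ref{far}).

If $\kappa^2>0$, Young's inequality gives $Z\varrho\le\varrho^4/4+L/16$, so $Q/r^2\le\frac32\varrho^4-B/8$ for $r\ge3$. Define $\bar r$ by $\varrho^4=B$. Then $\bar r\ge cr_H\to\infty$, and (\ref{one}) follows because $\varrho^2/B$ increases. By Lemma~\ref{L2}, $Q<0$ on $(r_1,4]$. For $r\ge4$,
\[
rQ'-4Q=2r^2(\varrho^4-Z\varrho+L)-6\lambda r-4Q_0>0 ,
\]
so $Q/r^4$ increases. This proves the claims. Note that $r_s<r_t<\min(r_2,r_c)$.

The integral $I$ of $|Q|\,dx$ over $(r_1,r_t)$ is at least $c\bar Br_2$. For $\bar r\ge48$, integrate (\ref{one}) over $[\bar r/16,\bar r/8]$. For $\bar r<48$ we have $\bar B=L$ and $r_s<96$. Just above $r_s$ we then have $K^2\le C\lambda(r-r_s)^2$ and $\Delta\ge c(r-r_s)$. So $Q\le-\lambda\Delta/2$ on an interval of fixed length, and $I\ge cL$.

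Lemmas~\ref{L1}--\ref{L3} now give
\[
\frac{JI^2}{C\sqrt L}\le|\dot u(r_t)|^2\le CJ\sqrt{\bar B}\,r_2,\qquad\text{hence}\qquad\bar Br_2\le C .
\]
Thus $\bar r$ is bounded, which forces $\kappa^2\le0$. Also $L,\lambda,m,\omega$ are bounded. The equation $P(\bar r)=L$ with $\mu,H\to0$ keeps $\omega$ away from zero.

We may therefore fix $m$ and let $\omega$ and $\lambda$ converge. The limit of $\lambda$ is a Kerr angular eigenvalue, by the min--max principle. Normalized at $r_+$, the solution $u$ converges locally to a nonzero ingoing solution of the massless Kerr radial equation. The first bound in (\ref{out}) passes to the limit. It excludes an incoming wave at infinity, for which $|\dot u-iku|^2$ would grow like $r^2$. This contradicts (R1).

\medskip\noindent\emph{Case 2: $\kappa^2>0$, $L<12Z^{4/3}$ and $\beta\le(1-\epsilon/2)\beta_j$.}
Here $c\le Z\le C\sqrt N$ and $L\le CN^{2/3}$, so
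\[
r_H=H^{-2/3}Z^{-1/3}=H^{-2/3+o(1)} .
\]
Let $r_0=r_H/N$. For $r\le r_0$ we have $P\le o(1)$. Hence $Q<0$ on $(r_1,r_0]$, and $-Q/\Delta\ge j(j+1)(1-C/r)-o(1)$ on $[3,r_0]$. By (\ref{ric}), the solution $y$ started at $r_1$ obeys $y(r_0)\ge r_0^{j-o(1)}$. Lemmas~\ref{L1} and \ref{L2} give
\begin{equation}\label{low}
|u(r_0)|^2\ge Jr_0^{2j-o(1)} .
\end{equation}

Lemma~\ref{L3} applies with $r_2=C\sqrt N\,r_H=o(1/H)$. On $[r_0,r_2]$ we use (\ref{gron}) with
\[
k^2=r^2\big(\varrho^2|\varrho^2-\beta|+2Z\varrho+L\big).
\]
On this interval $r\,dx=(1+o(1))\,d\varrho/\varrho$, and (\ref{far}) gives
\[
|k^2-Q|/k\le2r\Big(\varrho\sqrt{\max(\beta-\varrho^2,0)}+\sqrt L\Big).
\]
The integral of this bound is $\pi\beta/2+o(N)$. The function $k/r_H$ has a bounded number of monotone pieces and lies between $N^{-C}$ and $N^C$. So the total variation of $\ln k$ is $O(\ln N)$. By (\ref{out}), $\mathcal N(r_2)\le Jr_HN^C$. Therefore
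\[
Lr_0^2|u(r_0)|^2\le\mathcal N(r_0)\le Jr_He^{\pi\beta/2+o(N)} .
\]
Together with (\ref{low}), this gives $\frac23(2j+1)N\le\pi\beta/2+o(N)$. That is, $\beta\ge\beta_j-o(N)$, a contradiction.

\medskip\noindent\emph{Case 3: $\kappa^2>0$, $L<12Z^{4/3}$ and $\beta>(1-\epsilon/2)\beta_j$.}
Now $\nu^2\le(j+1)^2(1-\epsilon)/(1-\epsilon/2)$, and Lemma~\ref{L4} applies. With $z=\kappa r$, Eq.~(\ref{far}) gives
\[
Q/r^2\le-\tfrac34z^2+2\nu z-L/4\qquad(3\le r\le\hat r/2).
\]
By Lemmas~\ref{L2} and \ref{L4}, $\Re(\bar u\dot u)$ is positive at $r_{\rm in}$ and negative at $\hat r/2$. By (\ref{id}), it is nondecreasing wherever $Q\le0$. So $Q$ is positive somewhere in between, which forces $L$ to be bounded. Moreover, there are fixed $z_a,z_b>0$ such that $|u|$ increases on $\kappa r_{\rm in}\le z\le z_a$ and decreases on $z_b\le z\le\beta/2$.

We have $\kappa\to0$, $\beta\to\infty$ and $H/\kappa<1/\beta$. Normalize the Cauchy data of $u$ at $z=1$. A subsequence converges in $C^1_{\rm loc}(0,\infty)$ to a nonzero solution of
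\[
(z^2u_z)_z=\big[z^2-2\nu z+s(s+1)\big]u,\qquad s\ge j,\quad\nu<j+1 .
\]
The monotonicity shows that this solution is bounded at $0$ and at $\infty$. But this is the Coulomb equation, which has a nonzero bounded solution only if $\nu-s-1$ is a nonnegative integer. This is a contradiction.

\medskip
Thus, for small $H$, there is no real mode with $m\ge j$ or $m=0$ for any $0<\mu\le(1-\epsilon)\mu_j$. We pass to the upper half-plane by a continuity argument, as in~\cite{HW}.

For a growing mode, multiply the equation for $\Psi$ by $\bar\Psi$ and integrate with the measure $\sin\theta\,dr\,d\theta$. The boundary terms vanish, and we obtain $c_2\omega^2+c_1\omega+c_0=0$ with real coefficients. They obey
\begin{gather*}
c_2=\int\Big[\frac{(r^2+a^2)^2}{\Delta}-\frac{a^2\sin^2\theta}{\Delta_\theta}\Big]|\Psi|^2\ge\int\frac{|\Psi|^2}{\Delta},\\
c_0\le a^2b^2\int\frac{|\Psi|^2}{\Delta}.
\end{gather*}
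Since $\omega$ is not real, $|\omega|^2=c_0/c_2\le a^2b^2$.

Fix $m$. For $0<\mu\le(1-\epsilon)\mu_j$, no mode lies on the boundary of the half-disc $\{|\omega|<ab+1,\ \Im\omega>0\}$. The mass term is a bounded perturbation of the family in (R3). By the operator Rouch\'e theorem~\cite{GS}, the number of modes in the half-disc, counted with multiplicity, is independent of $\mu$. It is zero at $\mu^2=2H^2$ by (R2). This proves (a).

\subsection{Instability above the threshold}

To prove (b) and (c), it suffices to find growing modes for small $H$ along sequences of the following two types:
\begin{itemize}
\item[(I)] $\mu\to0$ and $\mu\ge(1+\epsilon)\mu_j$. We take $m=j$.
\item[(II)] $\mu$ is bounded away from zero. We take $m=\lceil\mu H^{-1/6}\rceil$ and put $v=\mu/m$, so that $m\to\infty$ and $v=(1+o(1))H^{1/6}$.
\end{itemize}
All frequencies below obey $\omega=(1+o(1))\mu=o(m)$, and the real ones satisfy (\ref{sr}).

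\medskip\noindent\emph{The angular eigenvalue.}
Let $\lambda(\omega)$ be the lowest eigenvalue of (\ref{ang}) for real $\omega$. After subtracting $(b-a\omega)^2$, the quadratic form of (\ref{ang}) equals
\[
(1+o(1))\int\big(|S'|^2+m^2\cot^2\theta\,|S|^2\big)\sin\theta\,d\theta ,
\]
uniformly in $S$. The first two eigenvalues of this integral are $m$ and $3m+2$. Hence $\lambda$ is isolated by a gap of at least $m$.

A change $d\omega$ with $|d\omega|\le1$ alters the operator by a bounded term of norm at most $Cm|d\omega|$. So $\lambda$ extends holomorphically to a disc of fixed radius, with $|\lambda'|\le Cm$. At the frequencies used below, $\lambda$ and $L$ both equal $(1+o(1))m(m+1)$.

\medskip\noindent\emph{The potential well.}
We parametrize $\omega$ by $\zeta$ in the half-disc $D=\{|\zeta|\le\zeta_0,\ \Im\zeta\ge0\}$, where $\zeta_0\le1/8$ is small and fixed.

For type (I), put $\kappa_0=\mu^2/(j+1)$, $z=\kappa_0r$ and $\omega=\mu-\kappa_0^2(1-\zeta)/(2\mu)$. Since $H=o(\kappa_0)$, we have $\kappa^2=\kappa_0^2(1-\zeta+o(1))$. Locally uniformly, (\ref{rad}) tends to
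\begin{equation}\label{limI}
(z^2u_z)_z=\big[(1-\zeta)z^2-2(j+1)z+j(j+1)\big]u .
\end{equation}

For type (II), put $\kappa_0=\mu v$, $z=v^2r$ and $q=Q/(m^2r^2)$. For $\omega=\mu(1-\gamma v^2/2)$ with $\frac12\le\gamma\le2$, we have
\[
\kappa^2=\kappa_0^2(\gamma+o(1)),\qquad q\to-\gamma z^2+2z-1\quad\text{in }C^2_{\rm loc}(0,\infty).
\]
By continuity there is a real $\omega_1$, with $\gamma\to1$, for which the maximum of $q$ over $[\frac1{10},4]$ is zero. It is attained at a point $z_1\to1$. Put
\[
\omega=\omega_1+v^3(\tfrac12+\zeta),\qquad\xi=\sqrt m\,(z/z_1-1).
\]
Since $\partial_\omega Q=2\omega r^4+O(mr^2)$, this shift of $\omega$ changes $mq$ by $(1+2\zeta)z^2+o(1)$ on compact sets of $z$. Locally uniformly in $\xi$, Eq.~(\ref{rad}) therefore tends to
\begin{equation}\label{limII}
u_{\xi\xi}=(\xi^2-1-2\zeta)u .
\end{equation}

At $\zeta=0$, Eqs.~(\ref{limI}) and (\ref{limII}) have the nodeless bound states $u_0=z^je^{-z}$ and $u_0=e^{-\xi^2/2}$. We call $z$ in type (I), and $\xi$ in type (II), the scaled variable.

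Let $r_{\rm out}=\kappa_0/(2H\mu)$. For $3\le r\le r_{\rm out}$ we have $H^2\mu^2r^4\le\kappa_0^2r^2/4$, and (\ref{poly}) gives
\begin{align*}
\Re Q/r^2&\le-\tfrac12z^2+2(j+1)z-j^2/5&&\text{in type (I)},\\
\Re q&\le-\tfrac12z^2+2z-\tfrac15&&\text{in type (II)}.
\end{align*}
In type (II) we also have $\Re q\le-\frac12(z-z_1)^2+C/m$ on $[\frac1{10},4]$. So in both types there are radii $r_a<r_b$, at fixed values of the scaled variable, such that
\begin{equation}\label{neg}
\Re Q<0\quad\text{on }[3,r_a]\cup[r_b,r_{\rm out}]\quad\text{for all }\zeta\in D .
\end{equation}

For real $\zeta$, Lemma~\ref{L4} applies, $r_b=o(\hat r)$, and $r_{\rm out}\in[\hat r/4,3\hat r/4]$. Indeed, in type (I), $\nu$ and $L$ are bounded, and $\beta\ge(1+\epsilon/2)\beta_j$ if $\zeta_0$ is small. In type (II), $\nu\sim m$, $L\sim m^2$ and $\beta\sim mH^{-1/2}$.

\medskip\noindent\emph{Complex frequencies.}
Write $\omega=\omega_R+i\eta$. The Rayleigh quotient of (\ref{ang}) gives $0\le-\Im\lambda\le2ab\eta$. Hence
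\[
2\eta(r^2+a^2)\Re K\le\Im Q\le2\eta\big[(r^2+a^2)^2\omega_R-2abr\big].
\]
For $\eta>0$, it follows that $\Im Q<0$ on $(r_+,r_{\rm in}]$ and $\Im Q>0$ on $[r_{\rm out},r_c)$. Also, $\bar u\dot u$ vanishes at $r_+$ for $u_+$ and at $r_c$ for $u_c$. Integrating (\ref{id}) shows that $U_+(r_{\rm in})$ and $U_c(r_{\rm out})$ are finite and have positive imaginary parts. For $\eta=0$ the same holds because $J>0$.

Thus $\arg U_+(r_{\rm in})$ and $\pi-\arg U_c(r_{\rm out})$ are harmonic inside $D$, continuous on $D$, and take values in $(0,\pi)$. On the diameter they are at most $\pi/6$, by Lemmas~\ref{L2} and \ref{L4}. The harmonic measure of the arc tends to zero at the centre of $D$. So both functions are less than $\pi/2$ on a smaller concentric half-disc whose radius does not depend on $H$. There, (\ref{id}) and (\ref{neg}) show that $|u_+|$ increases on $[r_{\rm in},r_a]$ and $|u_c|$ decreases on $[r_b,r_{\rm out}]$.

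Normalize the Cauchy data at $r_b$ in the scaled variable, and let $\zeta$ run through any convergent sequence. Every subsequential limit of $u_+$ is a nonzero solution of (\ref{limI}) or (\ref{limII}) that is bounded at the left end. Every such limit of $u_c$ is bounded at the right end. These solutions are unique up to a factor and depend holomorphically on $\zeta$. At $\zeta=0$ both are multiples of $u_0$, which does not vanish.

With $\partial$ the derivative in the scaled variable, define
\[
F(\zeta)=\Big(\frac{\partial u_c}{u_c}-\frac{\partial u_+}{u_+}\Big)\Big|_{r=r_b}.
\]
On a small fixed half-disc, $F$ is therefore holomorphic and converges uniformly to a function $F_\infty$ with $F_\infty(0)=0$. Differentiating the limit equations in $\zeta$ gives
\[
F_\infty'(0)=\frac{\int z^2u_0^2\,dz}{(z^2u_0^2)|_{r_b}}\quad\text{in type (I)},\qquad F_\infty'(0)=\frac{2\int u_0^2\,d\xi}{u_0^2|_{r_b}}\quad\text{in type (II)}.
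\]
Both are positive.

\medskip\noindent\emph{Comparison of the fluxes.}
For real $\zeta$, let $J_+$ and $J_c$ be the fluxes of $u_+$ and $u_c$. Then $\Im F$ is a positive multiple of $J_c/|u_c(r_b)|^2-J_+/|u_+(r_b)|^2$. We show that it is negative.

In type (I), normalize $u_+$ at $r_+$. Then $J_+\to aj$, and the data of $u_+$ at $r=3$ are bounded. So $u_+$ is a bounded combination of two real solutions that are positive and increasing up to $r_a$. For small $\delta>0$, we have $-Q/\Delta\le j(j+1)+O(\delta)$ between $r=1/\delta$ and $z=\delta$, and (\ref{ric}) bounds their growth there. From $z=\delta$ to $r_b$ the scaled Cauchy data change by a bounded factor. Thus $|u_+(r_b)|^2\le J_+\kappa_0^{-2j-o(1)}$. By (\ref{leak}) and $\kappa_0\ge cH^{2/3}$,
\[
\frac{|u_c(r_b)|^2/J_c}{|u_+(r_b)|^2/J_+}\ge\exp\Big[\Big(\frac\pi2-o(1)\Big)\beta-\Big(\frac{2(2j+1)}3+o(1)\Big)N\Big].
\]
This tends to infinity because $\beta\ge(1+\epsilon/2)\beta_j$.

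In type (II), $Q/m^2\to2r-r^2$ on bounded intervals. Fix $r'$ between $1+\sqrt{1-a^2}$ and $2$. Then $Q(r')\ge cm^2$, and Lemma~\ref{L2} gives $\mathcal N(r')\le CmJ_+$ for $k=mr$. On $[r',r_b]$ we have $|Q|\le Cm^2r^2$ and $\Delta\ge cr^2$. So (\ref{gron}) gives $|u_+(r_b)|^2\le J_+e^{CmN}$. On the other hand, (\ref{leak}) gives $|u_c(r_b)|^2\ge J_cH\exp(cmH^{-1/2})$. Again the ratio tends to infinity.

\medskip
Finally, choose a half-disc so small that $|F-F_\infty'(0)\zeta|<\frac12F_\infty'(0)|\zeta|$ on its arc for small $H$. Along the arc, $F$ makes half a turn counterclockwise, from near the positive real axis to near the negative one. Along the diameter it returns through the lower half-plane. Its winding number is one, so $F$ has a zero with $\Im\zeta>0$. There $u_+$ and $u_c$ are proportional and $\Im\omega>0$. This proves (b) and (c).\hfill$\square$

\section{Discussions}

We have determined, to leading order for small $HM$, the scalaron masses for which a rotating black hole in $f(R)$ gravity is unstable against the Ricci scalar perturbation. The threshold (\ref{main}) is the same for every fixed spin $0<a/M<1$. It is set by the $l=m=1$ level, and the next two azimuthal numbers become unstable when $16/\pi$ is replaced by $60/\pi$ and $448/(3\pi)$. For $m_f\le(1-\epsilon)\mu_1$, the resonance expansion of~\cite[Theorem 1.5]{PV} shows that every smooth solution of (\ref{KG}) decays exponentially. Table~\ref{tab} compares these results with earlier ones.

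\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
black hole & Kerr & Kerr--de Sitter~\cite{H21} & Kerr--de Sitter (here)\\ \hline
stable & $m_f\ge\sqrt2\,m\Omega$~\cite{Hod12,My13} & $m_f/H$ fixed & $m_f\le(1-\epsilon)\mu_1$\\ \hline
for which $m$ & given $m$ & all & all\\ \hline
unstable & open set of $m_f$~\cite{SR14} & --- & all $m_f\ge(1+\epsilon)\mu_1$\\ \hline
\end{tabular}
\caption{Ranges of the scalaron mass. The last two columns hold for small $HM$.}\label{tab}
\end{table}

The conclusion of~\cite{My13}, that viable $f(R)$ gravity excludes rotating black holes, does not carry over to the de Sitter vacuum. In a given theory with $m_f\gg H$, Eq.~(\ref{main}) says that the scalaron destabilizes a small black hole only if its mass exceeds $M_*$, where
\begin{equation}
M_*^2\simeq\frac{24}{\pi}\,\frac{H}{m_f^3}\ln\frac{m_f}{H}.
\end{equation}
With the observed cosmological constant, $HM\approx10^{-22}$ for $10$ solar masses and $HM\approx10^{-13}$ for $10^{10}$ solar masses. The leading-order thresholds are then $\mu_1\approx3\times10^{15}H$ and $\mu_1\approx2.5\times10^{9}H$.

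These numbers only illustrate the asymptotic formula, because our proof does not give an explicit $\delta_0$. The theorem leaves open the narrow window $|m_f/\mu_1-1|<\epsilon$, the extremal limit, and black holes with $HM$ of order one. It is also a linear result in vacuum, and surrounding matter can change the effective scalaron mass.

\end{document}
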